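\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\e{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SL}{SL(2,\mathbb{R})}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Pf}{Pf}

\title{Polynomial $\SL$--invariant IIB Brane Actions\\ with Dynamical Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct polynomial, kappa--symmetric actions for the IIB $p$--branes with
$p=1,3,5,7,9$ from a single formula. They are $\SL$--invariant, contain no
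charges, and need no supplementary duality relations. The charges arise as
integration constants. For $p=5,7,9$ the Lagrangian can be written as a Lagrange
multiplier times the discriminant of a binary form, whose double root gives the
direction of the charge. It has degree $3p-5$ in the worldvolume field strength
of maximal rank, and we show that no polynomial constraint of lower degree
generates the same multiplet of brane Lagrangians.
\end{abstract}

\section{Introduction}

Type IIB supergravity has a global $\SL$ symmetry \cite{sugra}, and the branes
that couple to it form multiplets of this group. A D--brane action
\cite{Cetal,BT1} describes one member of such a multiplet. There are two ways of
making the symmetry visible on the worldvolume. One can write a family of
actions, labelled by charges, whose members are permuted by the group. Or one can
ask for a single action that contains no charges, is invariant when only the
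worldvolume and background fields are rotated, and has the entire multiplet among
its solutions.

The first problem has been solved. Bergshoeff, de Roo, Kerstan, Ort\'\i n and
Riccioni \cite{source} expressed all IIB $p$--brane actions in terms of two
constant doublets $q_\a$ and $\tilde q_\a$, and the kappa--symmetric extension was
given in \cite{BHKW}. These constants have to be rotated along with the fields.
For 7--branes and 9--branes the charges must moreover be chosen in the orbit of
the D--brane,
\be\label{orbit}
q_{\a\b}=q_\a q_\b\,,\qquad\qquad q_{\a\b\gamma}=q_\a q_\b q_\gamma\,.
\ee

The second problem is older. For strings it was solved in \cite{T,CT}, by a
Lagrangian of the form of a Lagrange multiplier times a polynomial constraint.
Cederwall and Townsend \cite{CT} asked for an extension to all $p$. For 3--branes
there is a polynomial Lagrangian that must be supplemented by a self--duality
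relation \cite{CW}, and there are non--polynomial actions from which that relation
follows, for instance those based on the PST mechanism \cite{PST,D3PST}. For
5--branes, Westerberg and Wyllard \cite{WW}, following \cite{CW}, took a
constraint quadratic in a doublet of worldvolume 6--forms, again with
supplementary duality relations, and determined it to fourth order in the other
field strengths. They left open the complete 5--brane action, the 7--brane action,
and a uniform description of the different branes. To our knowledge none of these
has been found since.

In this paper we solve the second problem for $p=1,3,5,7,9$. Besides the
embedding, the worldvolume fields are
\be\label{fields}
V_{(1)}^\a\,,\qquad V_{(p)}^{\a_1\dots\a_m}\,,\qquad q_\a\,,\qquad \lambda\,,
\qquad\qquad m=\tfrac12(p-3)\,.
\ee
The $p$--form is symmetric in its indices and is absent for $p=1$. The doublet
$q_\a$ is now an auxiliary scalar field and $\lambda$ is a Lagrange multiplier.
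The Lagrangian is $\lambda\,\cP(q)$, where $\cP$ is a homogeneous polynomial of
degree $p-1$ in $q_\a$, i.e.\ a binary form. Its coefficients are polynomials in
the induced metric, the scalar matrix and the gauge--invariant field strengths,
see eq.~\eqref{main}. We will show the following.
\begin{enumerate}
\item The action is $\SL$--invariant, gauge--invariant and kappa--symmetric in
every on--shell IIB background.
\item For $p=5,7,9$ its field equations are equivalent to those of
\cite{source,BHKW}, with the charges as integration constants. The restriction
\eqref{orbit} holds automatically, up to the sign that distinguishes branes from
antibranes. For $p=1$ the action is that of \cite{T,CT}. For $p=3$ it describes
the D3--brane, with the direction of $q_\a$ acting as a PST scalar.
\item For $p=5,7,9$ the field $q_\a$ can be eliminated, and the result is again
polynomial: it is a Lagrange multiplier $\mu$ times the discriminant of $\cP$. For
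the multiplet of 5--branes this gives, to all orders,
\be
\cL=\mu\,\big(I^3-27J^2\big)\,,
\ee
where $I$ and $J$ are the two invariants of the binary quartic $\cP$.
\item The discriminant has degree $3p-5$ in the field strength of $V_{(p)}$, and it
divides every polynomial constraint that generates the brane multiplet, in the
sense defined in subsection \ref{minimal}. For 5--branes the lowest possible
degree is therefore ten, rather than two.
\end{enumerate}
Our statements about field equations are classical and local on the worldvolume.
They refer to regular configurations, which we define in each case.

Several ingredients are taken from earlier work. The generation of a tension by a
worldvolume $p$--form goes back to \cite{BLT} and was applied to a single D--brane
in \cite{BT2}, whose form of the kappa--transformation we follow. Covariant field
strengths of maximal rank appear in \cite{CW,WW} for $p=3,5$, and the
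corresponding Wess--Zumino (WZ) term for $p=7$ appears in \cite{BHS,Bandos}. Our
treatment of $p=3$ is related to \cite{Mkrtchyan,AEM}, as we explain in subsection
\ref{three}.

Section \ref{actions} contains the construction and the derivation of its general
properties. In section \ref{cases} we go through the individual branes and compare
with the literature, and section \ref{conclusion} lists some open questions. Our
conventions are in appendix \ref{conventions}, the explicit worldvolume field
strengths are in appendix \ref{gauge}, and the properties of the discriminant that
we need are proved in appendix \ref{disc}.

\section{IIB Brane Actions with Dynamical Charges}\label{actions}

We write $p+1=2N$, so that $m=N-2$. The fields $Z^M(\xi)$ embed the worldvolume in
an on--shell IIB superspace, $g_{ij}$ is the induced Einstein frame metric, which
we take to be Lorentzian, and $\cM^{\a\b}$ is the scalar matrix. Wedge symbols are
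omitted. A worldvolume $(p+1)$--form is identified with the density that multiplies
$d^{p+1}\xi$, so that two such forms can be multiplied. For a symmetric tensor $T$
we denote by $T(q)$ its contraction with $q_\a$ on all indices, and we abbreviate
$q_\a T^\a$ by $qT$. We also use
\be
|q|^2=\cM^{\a\b}q_\a q_\b\,,\qquad q^\a=q_\b\e^{\b\a}\,,\qquad
q^\perp_\b=\e_{\gamma\b}\cM^{\gamma\delta}q_\delta\,.
\ee

We first state the results of \cite{source,BHKW} on which we build, in our
normalization. The superspace carries a doublet of 3--forms $H^\a=dA_{(2)}^\a$ and
symmetric tensors of $(2k+1)$--forms $G_{(2k+1)}^{\a_1\dots\a_{k-2}}$,
$k=2,\dots,5$. For constant $q_\a$ they satisfy
\be\label{bianchi}
dG_{(5)}=-\tfrac12\e_{\a\b}H^\a H^\b\,,\qquad
dG_{(2k+1)}(q)=-(qH)\,G_{(2k-1)}(q)\quad (k=3,4,5)\,.
\ee
Given constants $q_\a\neq0$ and $\tilde q_\a$ with $q^\a\tilde q_\a=1$, one
completes this list by
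\be
G_{(1)}(q)=d\chi\,,\qquad G_{(3)}(q)=\tilde qH+\chi\,qH\,,\qquad
\chi=-\frac{\cM^{\a\b}q_\a\tilde q_\b}{|q|^2}\,.
\ee
The Born--Infeld field strength is
\be
f=q\cF\,,\qquad\qquad \cF^\a=dV_{(1)}^\a+A_{(2)}^\a\,.
\ee
The brane ($\sigma=1$) and the antibrane ($\sigma=-1$) with charge doublet $q_\a$
are described by $\cL_{q,\sigma}=\sigma\cL_{\rm WZ}-\cK$, where\footnote{As usual,
equations between $(p+2)$--forms are understood before restriction to the
worldvolume. They are consequences of \eqref{bianchi} and $d\cF^\a=H^\a$.}
\be\label{old}
\cK=|q|^{m}\sqrt{-\det\Big(g+\frac{f}{|q|}\Big)}\,,\qquad
d\cL_{\rm WZ}=\sum_{k=0}^{N}\frac{f^{N-k}}{(N-k)!}\,G_{(2k+1)}(q)\,.
\ee
These Lagrangians are the $\SL$ images of the D$p$--brane Lagrangian. Their
kappa--symmetry is recalled in subsection \ref{kappa}.

\subsection{Wess--Zumino Terms}

A constant can be generated by a worldvolume $p$--form if it multiplies a WZ term
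linearly. The terms with $k\geq2$ in \eqref{old} are linear in the tensor
$q_{\a_1}\cdots q_{\a_m}$, but those with $k=0,1$ are not even polynomial in $q_\a$.
We remove them with the help of the second component of $\cF^\a$,
\be
h=\frac{q^\perp\cF}{|q|^2}\,.
\ee
For constant $q_\a$, the identities \eqref{frame} and \eqref{tilde} give
\be\label{dh}
h=\tilde q\cF+\chi f\,,\qquad dh=G_{(3)}+G_{(1)}f\,,\qquad
fG_{(3)}-h\,qH=\e_{\a\b}\cF^\a H^\b\,.
\ee
It follows that $d\big(\cL_{\rm WZ}-hf^{N-1}/N!\big)=\Omega_N(q)$, where
\be\label{Omega}
\Omega_N(q)=\sum_{k=2}^{N}\frac{f^{N-k}}{(N-k)!}\,G_{(2k+1)}(q)
+\frac{N-1}{N!}\,f^{N-2}\,\e_{\a\b}\cF^\a H^\b\,.
\ee
This is a homogeneous polynomial of degree $m$ in $q_\a$ and does not involve
$\tilde q_\a$. Since it is closed for all constant $q_\a$, each of its coefficients
is closed. We can therefore introduce a gauge--invariant field strength for the
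$p$--form in \eqref{fields}:
\be\label{Gdef}
\cG^{\a_1\dots\a_m}=dV_{(p)}^{\a_1\dots\a_m}+\dots\,,\qquad\qquad
d\cG^{\a_1\dots\a_m}=\Omega_N^{\a_1\dots\a_m}\,.
\ee
The omitted terms and the gauge transformations are given in closed form in
appendix \ref{gauge}. For $p=1$ we have $\Omega_1=0$ and we set $\cG=0$.

A general variation is computed from $\delta=d\,i_\delta+i_\delta\,d$. Here the
antiderivation $i_\delta$ contracts target space forms with $\delta Z^M$ and sends
$dV$ to $\delta V$ for each worldvolume potential. Suppressing the indices of
$\cG$, we have
\be\label{var}
\delta\cF^\a=d\,\hat\delta V_{(1)}^\a+i_\delta H^\a\,,\qquad\qquad
\delta\cG=d\,\hat\delta V_{(p)}+i_\delta\Omega_N\,.
\ee
The combinations $\hat\delta V_{(1)}^\a=i_\delta\cF^\a$ and
$\hat\delta V_{(p)}=i_\delta\cG$ can be chosen freely, in place of
$\delta V_{(1)}^\a$ and $\delta V_{(p)}$.

From now on $q_\a$ is a worldvolume field. We define the gauge--invariant density
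\be\label{W}
\cW=\cG(q)+\frac{1}{N!}\,h\,f^{N-1}\,,
\ee
in which no derivative acts on $q_\a$. If $q_\a$ is constant, then
$\cW-\cL_{\rm WZ}$ is closed, so that $\cW$ and $\cL_{\rm WZ}$ contribute in the
same way to the field equations of $Z^M$ and $V_{(1)}^\a$.

\subsection{Kinetic terms}

For a single D--brane the Lagrangian with dynamical tension is a multiplier times
$\cW^2-\cK^2$ \cite{BT2}. Both terms have $|q|^4$ in the denominator. For the
kinetic term,
\be\label{D}
\cK^2=\frac{D(q)}{|q|^4}\,,\qquad\qquad D(q)=-\det\big(|q|\,g+f\big)\,.
\ee
Transposing the matrix and using that its size is even, we see that $\det(xg+f)$ is
an even polynomial in $x$. Hence $D$ is a binary form of degree $p+1$, and
$D+\det f$ is divisible by $|q|^2$. The part of $\cK^2$ with the highest pole is
thus $-\det f/|q|^4$.

This pole is cancelled by the WZ term. To see this, consider the doublet of
densities
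\be\label{X}
\cX^\a=q^\a\,\cG(q)+\frac{1}{N!}\,\cF^\a\,(q\cF)^{N-1}\,.
\ee
Its two components are $q\cX=f^N/N!=\Pf f$ and $q^\perp\cX=|q|^2\,\cW$. The last
identity in \eqref{frame} then gives
\be
|q|^2\,\cM_{\a\b}\cX^\a\cX^\b=\det f+|q|^4\,\cW^2\,.
\ee
Combining this with \eqref{D} we find that
\be\label{P}
\cP(q)\equiv|q|^2\big(\cW^2-\cK^2\big)
\ee
is a polynomial. Our Lagrangian for all $p=1,3,5,7,9$ is
\be\label{main}
\boxed{\;
\cL=\lambda\,\cP(q)=\lambda\left[\,\cM_{\a\b}\,\cX^\a\cX^\b+
\frac{\det\big(|q|\,g+q\cF\big)-\det\big(q\cF\big)}{|q|^2}\,\right]\;}
\ee
where $\lambda$ is a density of weight $-1$.

The Lagrangian is built from gauge--invariant quantities, and the only constant
$\SL$ tensor in it is $\e_{\a\b}$. It is therefore gauge--invariant and
$\SL$--invariant. Since $\cP$ is homogeneous of degree $p-1$, it is also invariant
under the local rescaling $q_\a\to s\,q_\a$, $\lambda\to s^{1-p}\lambda$.

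\subsection{Field equations}\label{eom}

We call a configuration regular if\footnote{In superspace such conditions refer to
the values at vanishing fermions.}
\be\label{regular}
\lambda>0\,,\qquad q_\a\neq0\,,\qquad D(q)>0\,.
\ee
This means that the tension is positive and the electric field is subcritical. The
equation of $\lambda$ is $\cW=\sigma\cK$ for some sign $\sigma$. Near a regular
solution we can then replace $\lambda$ by the positive field
$t=\lambda|q|^2(\sigma\cW+\cK)$. This is an invertible local redefinition, after
which
\be\label{first}
\cL=t\,\big(\sigma\cW-\cK\big)\,.
\ee

In the rest of this subsection $p=5,7,9$. Both $\cW$ and $\cK$ are homogeneous of
degree $m\geq1$ in $q_\a$, so we may absorb $t$ into $q_\a$ and set $t=1$. The field
equation of $V_{(p)}$ states that
\be\label{Q}
Q_{\a_1\dots\a_m}\equiv\frac{\partial\cL}{\partial\cG^{\a_1\dots\a_m}}
=\sigma\,q_{\a_1}\cdots q_{\a_m}
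\ee
is constant. Hence $q_\a$ is constant, and the charge $Q$ lies in the orbit
\eqref{orbit} up to the sign $\sigma$. With $q_\a$ constant, the equations of $Z^M$
and $V_{(1)}^\a$ are those of $\cL_{q,\sigma}$, by the remark below \eqref{W}. They
involve the vectors only through $qV_{(1)}$. What remains is the equation of $q_\a$,
\be\label{qeq}
m\,\cG^{\a\b_2\dots\b_m}q_{\b_2}\cdots q_{\b_m}
=\frac{\partial}{\partial q_\a}\Big(\sigma\cK-\frac{1}{N!}\,hf^{N-1}\Big)\,.
\ee
Contraction with $m-1$ factors of $q_\a\neq0$ maps the symmetric tensors onto the
doublets, and every form of maximal rank is locally exact. So \eqref{qeq} can always
be solved for $V_{(p)}$, and it imposes no condition on the other fields.

Every regular solution of \eqref{main} thus gives a solution of some
$\cL_{q,\sigma}$. Conversely, a solution of $\cL_{q,\sigma}$ with $D>0$ extends to a
regular solution of \eqref{main}: we choose the second vector $\tilde qV_{(1)}$ at
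will, solve \eqref{qeq}, and put $\lambda=1/(2|q|^2\cK)$. The constraint
$\cW=\sigma\cK$ follows by contracting \eqref{qeq} with $q_\a$.

It remains to show that the choices made in this extension are gauge choices.
Consider, for arbitrary $q_\a(\xi)$, the shift of the second vector by a 1--form,
\be\label{eta}
\delta V_{(1)}^\a=q^\a\eta\,.
\ee
Up to terms linear in $dq_\a$ we have $\delta f=0$, $\delta h=d\eta$ and $df=qH$.
Furthermore $i_\delta\Omega_N(q)=-\frac{N-1}{N!}f^{N-2}\,\eta\,qH$. The terms
without $dq_\a$ therefore add up to $\sigma\,d(\eta f^{N-1})/N!$. Including a
variation of $V_{(p)}$ and integrating by parts, we obtain
\be
\delta\cL=d(\dots)+dq_\a\Big(U^\a-\sigma m\;
\hat\delta V_{(p)}^{\a\b_2\dots\b_m}q_{\b_2}\cdots q_{\b_m}\Big)\,,
\ee
with local $p$--forms $U^\a$ that are linear in $\eta$. The bracket can be set to
zero by a choice of $\hat\delta V_{(p)}$. Hence \eqref{eta} extends to an off--shell
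gauge symmetry. The same formula with $\eta=0$ shows that, for $m\geq2$,
\be\label{Xi}
\delta V_{(p)}^{\a_1\dots\a_m}=q^{(\a_1}q^{\a_2}\,\Xi_{(p)}^{\a_3\dots\a_m)}
\ee
is a gauge symmetry for arbitrary $\Xi_{(p)}$. Tensors of this type span the kernel
of the contraction in \eqref{qeq}. Two solutions $V_{(p)}$ of that equation
therefore differ by \eqref{Xi} and an exact form.

We conclude that, locally and modulo gauge transformations, the regular solutions of
\eqref{main} are exactly the subcritical solutions of all the Lagrangians
$\cL_{q,\sigma}$.\footnote{The labels $(q,\sigma)$ and $(-q,(-1)^m\sigma)$ give the
same charge \eqref{Q} and describe the same brane.}

\subsection{Kappa--symmetry}\label{kappa}

Consider a variation in which $\delta Z^ME_M{}^A$ has only spinor components,
denoted by $\kappa$, and
\be
\hat\delta V_{(1)}^\a=0\,,\qquad \hat\delta V_{(p)}=0\,,\qquad \delta q_\a=0\,.
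\ee
We write $\delta\cW={\sf w}(\kappa)$ and $\delta\cK={\sf k}(\kappa)$. The variation
of $g_{ij}$ is algebraic in $\kappa$, and by \eqref{var} so are those of $\cF^\a$ and
$\cG$. Hence ${\sf w}$ and ${\sf k}$ contain no derivative of $\kappa$ and no
derivative of $q_\a$. For constant $q_\a$ we have
${\sf w}(\kappa)=i_\delta\,d\cL_{\rm WZ}$.

The kappa--symmetry of $\cL_{q,\sigma}$ \cite{Cetal,BT1,BHKW} is the following
statement. There is a traceless matrix $\Gamma$ with $\Gamma^2=1$, built
algebraically from $q_\a$, $f$, the scalars and the pulled back vielbein, such that
$\sigma\,{\sf w}(\kappa)={\sf k}(\kappa)$ whenever $\Gamma\kappa=\sigma\kappa$. The
two signs are related by a reversal of the worldvolume orientation. The identity
holds at each point, because $\kappa$ is undifferentiated. Combining the two signs
gives
\be\label{wk}
{\sf k}(\kappa)={\sf w}(\Gamma\kappa)\qquad\text{for all }\kappa\,.
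\ee
Since \eqref{wk} involves only the value of $q_\a$ at the point considered, it
remains true when $q_\a$ is an arbitrary field.

As in \cite{BT2} we now take $\kappa=(\cW+\cK\,\Gamma)\zeta$, with $\zeta$
unconstrained. Then
\be
\tfrac12\,\delta\big(\cW^2-\cK^2\big)={\sf w}\big((\cW-\cK\,\Gamma)\kappa\big)
=\big(\cW^2-\cK^2\big)\,{\sf w}(\zeta)\,.
\ee
By \eqref{P}, the Lagrangian \eqref{main} is invariant if
\be
\delta\lambda=-\lambda\,\big(2\,{\sf w}(\zeta)+\delta\log|q|^2\big)\,.
\ee
This holds on all regular configurations, without use of any worldvolume field
equation or duality relation. On the constraint surface
$\kappa=\cK(\sigma+\Gamma)\zeta$, so that half of the fermions are pure gauge.

\subsection{Eliminating the auxiliary doublet}\label{eliminate}

Let again $p=5,7,9$. The equations of $\lambda$ and $q_\a$ say that $q_\a$ is a
multiple root of the binary form $\cP$. Such a root exists if and only if the
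discriminant of $\cP$ vanishes. Recall that, if $\cP(1,z)=c\prod_{i=1}^n(z-r_i)$ with
$n=p-1$, then
\be\label{discdef}
\Disc\cP=c^{2n-2}\prod_{i<j}(r_i-r_j)^2\,,
\ee
and that this is an $\SL$--invariant polynomial in the coefficients of $\cP$. We are
led to the Lagrangian
\be\label{second}
\boxed{\;\cL=\mu\,\Disc\cP\;}
\ee
where $\mu$ is a density of the appropriate weight. It contains only the multiplier,
$g_{ij}$, $\cM^{\a\b}$ and the field strengths $\cF^\a$ and $\cG^{\a_1\dots\a_m}$.

To relate it to \eqref{main}, suppose that $\cP$ has one double root and that all its
other roots are simple. The double root is real, since non--real roots come in
conjugate pairs. After a rigid rotation and a rescaling we may write $q_\a=(1,z)$.
For nearby coefficients the equation $\partial_z\cP=0$ has a unique solution $z_*$
close to the double root, and $z_*$ depends analytically on the coefficients. The
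two analytic functions $\cP(1,z_*)$ and $\Disc\cP$ vanish on the same set. Both
vanish to first order: adding a small constant $\varepsilon$ to $\cP(1,z)$ changes
the first by $\varepsilon$, and splits the double root into two roots whose squared
distance is proportional to $\varepsilon$. Therefore
\be
\Disc\cP=\nu\,\cP(1,z_*)\,,
\ee
with $\nu$ analytic and non--zero. With $\lambda=\mu\nu$, the Lagrangian
\eqref{second} is the result of eliminating $z$ from \eqref{main} by its own
algebraic field equation. The two Lagrangians then have the same solutions and the
same symmetries, including kappa--symmetry.

We call a solution of \eqref{second} regular if the roots of $\cP$ are as just
described and \eqref{regular} holds at the double root. No brane solution is lost by
the condition on the roots. We show in appendix \ref{lift} that, near any given
point, it can be satisfied by using the gauge transformations \eqref{eta} and
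\eqref{Xi}. The conclusion of subsection \ref{eom} thus applies to \eqref{second} as
well.

\subsection{The minimal degree}\label{minimal}

The constraints considered in \cite{T,CT,CW,WW,BT2} are quadratic in the field
strength of maximal rank, whereas \eqref{second} is not. We now show that this cannot
be avoided for $p=5,7,9$.

Consider any Lagrangian $\mu\Upsilon$, where $\Upsilon$ is a polynomial in
$\cG^{\a_1\dots\a_m}$ whose coefficients are arbitrary functions of the other
gauge--invariant quantities. The equation of $V_{(p)}$ makes
$Q=\mu\,\partial\Upsilon/\partial\cG$ constant. The remaining fields are governed by
the Legendre transform $Q\cdot(\cG-\cG_*)$, where $\cG_*$ is a point of the
hypersurface $\Upsilon=0$ with normal $Q$. For given values of the other fields, we
say that $\Upsilon$ {\sl generates the brane multiplet} if this hypersurface has a
smooth connected open piece on which
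\begin{enumerate}
\item the normal has the form \eqref{Q}, and the direction of $q_\a$ is not constant;
\item the Legendre transform is the brane Lagrangian $\sigma\cW-\cK$.
\end{enumerate}
By the previous subsection, $\Disc\cP$ has this property near each regular solution.

Assume that $\Upsilon$ has it. Write $q_\a=(1,z)$ and $L(z,\cG)=\sigma\cW-\cK$. The
second condition says that $L(z,\cG_*)=0$ on the piece. We differentiate this
equation along the piece. The first condition gives $Q\cdot d\cG_*=0$, and we are
left with $\partial_zL\,dz=0$. On the non--empty open subset where $dz\neq0$ we thus
have $L=\partial_zL=0$. By \eqref{P}, $\cP$ has a multiple root there. The
polynomials $\Upsilon$ and $\Disc\cP$ therefore vanish on a common set of codimension
one, and so they have a common factor.

Call $(g,\cM,\cF)$ generic if the binary form $D$ has $p+1$ distinct complex roots,
none of which satisfies $|q|^2=0$. In appendix \ref{disc} we prove that such values
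form an open dense set, and that for them $\Disc\cP$ is an irreducible polynomial of
degree $3p-5$ in $\cG$. For generic values it must therefore divide $\Upsilon$, and
\be\label{bound}
\deg_{\cG}\Upsilon\ \geq\ 3p-5\,.
\ee
Equality holds only if $\Upsilon$ equals $\Disc\cP$ up to a factor independent of
$\cG$. In this sense \eqref{second} is the unique polynomial Lagrangian of lowest
degree. Redefining $\cG$ by products of lower rank field strengths does not change
degrees and so does not affect the bound.

The argument is an instance of projective duality, see e.g.\ \cite{GKZ}. Each brane
of the multiplet defines a hyperplane $L(z,\cG)=0$, and the constraint surface has to
be the envelope of these hyperplanes.

\section{Special cases}\label{cases}

We now write out the individual branes. For $k$--forms we use
$\omega\cdot\omega=\frac{1}{k!}\,\omega_{i_1\dots i_k}\omega^{i_1\dots i_k}$.

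\subsection{1--branes}

For $p=1$ we have $\cX^\a=\cF^\a$, and $q_\a$ drops out of \eqref{main}:
\be
\cL=\lambda\,\big(\cM_{\a\b}\cF^\a\cF^\b+\det g\big)\,.
\ee
This is the Lagrangian of \cite{T,CT}. The equation of $V^\a_{(1)}$ makes
$e_\a=2\lambda\cM_{\a\b}\cF^\b$ constant, and the Legendre transform is
$e\cF-|e|\sqrt{-\det g}$. This is the string Lagrangian which in \cite{source} has to
be given separately from the general formula.

\subsection{3--branes}\label{three}

For $p=3$ the 4--form $\cG$ is a singlet and
\be\label{L3}
\cL=\lambda\,\Big[\cM_{\a\b}\cX^\a\cX^\b+\det g\,\big(|q|^2+f\cdot f\big)\Big]\,,
\qquad \cX^\a=q^\a\cG+\tfrac12\,\cF^\a f\,.
\ee
We use the form \eqref{first} with $\sigma=1$, the other sign being obtained by
reversing the orientation. The equation of $V_{(3)}$ makes the tension $t$ constant
and the equation of $t$ determines $dV_{(3)}$. Nothing forces $q_\a$ to be constant,
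so the argument of subsection \ref{eom} does not apply. Instead $q_\a$ turns out to be
pure gauge.

Let $L=\cW-\cK$. Define the 2--form $K$ by $\delta\cK=K\,\delta f$ at fixed $g$ and
$|q|$, and put
\be
Y=h-K\,.
\ee
We need the self--duality identity of Born--Infeld theory \cite{GZ},\footnote{In an
orthonormal frame with $f/|q|=E\,e^0e^1+B\,e^2e^3$ one has
$\cK=\sqrt{(1-E^2)(1+B^2)}$, and the identity reads
$\partial_E\cK\,\partial_B\cK=-EB$. It extends to null $f$ by continuity.}
\be\label{GZ}
KK=-\frac{ff}{|q|^4}\,.
\ee
Now $L$ is invariant under rescalings of $q_\a$. Under
$\delta q_\a=\varepsilon q^\perp_\a$ we have $\delta|q|=0$,
$\delta f=\varepsilon|q|^2h$ and $\delta h=-\varepsilon f/|q|^2$, so \eqref{GZ} gives
$\delta L=\frac12\varepsilon|q|^2\,YY$. Under a variation of the potentials,
\eqref{Gexplicit} and \eqref{frame} show that $\delta\cG$ equals
$\frac12(h\,\delta f-f\,\delta h)$ plus an exact form. Altogether,
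\be\label{dL3}
\delta L=d\big(\delta V_{(3)}-\tfrac12\e_{\a\b}\,\delta V_{(1)}^\a\,dV_{(1)}^\b\big)
+Y\,q_\a\,d\delta V_{(1)}^\a+\tfrac12\,q^\a\delta q_\a\,YY\,.
\ee

Locally we can take $q_\a=(1,a)$. For $\delta V_{(1)}^\a=q^\a\eta$, with
$\delta V_{(3)}$ chosen to cancel the first term, \eqref{dL3} becomes
$\delta L=-Y\,da\,\eta+\frac12\,\delta a\,YY$. This vanishes for
\be\label{PSTsym}
\eta=\varphi\,da+i_uY\,,\qquad\qquad \delta a=i_u\,da\,,
\ee
where $\varphi$ is an arbitrary function and $u$ an arbitrary vector field. For the
terms with $u$ one uses that the 5--form $da\,YY$ is zero. These are gauge symmetries
of the PST type \cite{PST}.

For $p=3$ we include $da\neq0$ in the definition of a regular configuration. Then
\eqref{PSTsym} shifts $a$ arbitrarily. The field equations of the vectors are
$d(q_\a Y)=0$, that is
\be
dY=0\,,\qquad\qquad da\,Y=0\,.
\ee
The second gives $Y=y\,da$ for a 1--form $y$, and the first says that $y$ is closed on
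the level surfaces of $a$. Hence $Y=d\psi\,da$ locally, and the equation $YY=0$ of $a$
is automatically satisfied. The transformation with parameter $\varphi$ leaves $f$
unchanged and shifts $Y$ by $d\varphi\,da$. Every regular solution is therefore gauge
equivalent to one with
\be\label{sd}
Y=0\,.
\ee
This is the nonlinear self--duality relation between the two vectors. The
transformations $\varphi=\varphi(a)$ that preserve it are ordinary gauge
transformations.

We must still check the equation of $Z^M$. At a point, regard $L-\cG$ as a function of
$a$ and $\cF^\a$. The computation leading to \eqref{dL3} shows that
\be
\delta(L-\cG)=Y\,q_\a\delta\cF^\a-\tfrac12\e_{\a\b}\,\delta\cF^\a\cF^\b
+\tfrac12\,\delta a\,YY\,.
\ee
Equality of the mixed second derivatives gives $\partial_aY\,\delta\cF^1=Y\,\delta Y$,
where $\delta Y$ is the change of $Y$ under an arbitrary $\delta\cF^1$. This is a
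homogeneous linear differential equation for $Y$ as a function of $a$. So if
\eqref{sd} holds for one value of $a$, it holds for all nearby values. Let $a_0$ be the
value of $a$ at a given point. In a neighbourhood of that point the difference
\be
L(a)-L(a_0)=\tfrac12\int_{a_0}^{a}YY\,da'
\ee
then vanishes, together with its first variation, on any configuration obeying
\eqref{sd}. But $L(a_0)$ has the field equations of the 3--brane Lagrangian
$\cL_{q,1}$ with the constant doublet $q_\a=(1,a_0)$. Hence each regular solution of
\eqref{L3}, in the gauge \eqref{sd}, solves these equations.

Conversely, the vector equation of $\cL_{q,1}$ is $dY=0$, and the second vector does
not occur in the field equations of $\cL_{q,1}$. Given a solution we can thus choose the
second vector so that $Y=0$. By the same argument we then have a solution of \eqref{L3}
for any function $a$ close to $a_0$ and any constant $t>0$. This proves the equivalence
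for $p=3$.

In contrast to \cite{CW}, the relation \eqref{sd} follows from the polynomial action.
In contrast to \cite{PST,D3PST}, the scalar enters without derivatives and $da$ is
allowed to be null. The combination $f=\cF^1+a\cF^2$ and the symmetry with parameter
$\varphi$ are familiar from the formulation of \cite{Mkrtchyan,AEM}. There one uses four
vectors and a duality--invariant scalar. Here two vectors suffice, because $a$ itself
transforms under $\SL$.

\subsection{5--branes}

For $p=5$ the field strength of maximal rank is a doublet, with
\be
d\cG^\a=G_{(7)}^\a+\cF^\a G_{(5)}+\tfrac13\,\cF^\a\,\e_{\b\gamma}\cF^\b H^\gamma\,.
\ee
We have $\cX^\a=q^\a\,(q\cG)+\frac16\cF^\a ff$, and the binary form is the quartic
\begin{align}
\cP(q)&=\cM_{\a\b}\cX^\a\cX^\b
+\det g\,\Big(|q|^4+|q|^2\,f\cdot f+\tfrac14\,(ff)\cdot(ff)\Big)\nonumber\\
&\equiv c_0\,q_1^4+4c_1\,q_1^3q_2+6c_2\,q_1^2q_2^2+4c_3\,q_1q_2^3+c_4\,q_2^4\,.
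\end{align}
Its discriminant is $256\,(I^3-27J^2)$, where
\be
I=c_0c_4-4c_1c_3+3c_2^2\,,\qquad\qquad
J=\det\begin{pmatrix}c_0&c_1&c_2\\ c_1&c_2&c_3\\ c_2&c_3&c_4\end{pmatrix}.
\ee
This gives the Lagrangian announced in the introduction.

As a check, put $\cF^\a=0$ and write $|\cG|^2=\cM_{\a\b}\cG^\a\cG^\b$. The quartic
becomes $|q|^2\big((q\cG)^2+|q|^2\det g\big)$ and one finds
\be
I^3-27J^2=\tfrac{1}{16}\,\det g\;|\cG|^8\,\big(|\cG|^2+\det g\big)\,.
\ee
The last factor is the quadratic constraint from which \cite{CW,WW} start. It occurs to
the first power, so branes without worldvolume flux are regular solutions. At
$\cF^\a=0$ the other factors can be absorbed into $\mu$. For generic $\cF^\a$ the
polynomial no longer factorizes, and \eqref{bound} excludes any constraint of degree
less than ten.

The construction of \cite{WW} is not subject to this bound, because it imposes duality
relations in addition to the field equations. These relations do, however, restrict the
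brane. According to eq.~(3.6) of \cite{WW}, they make the component $h$ of second order
in the 2--form and 4--form field strengths used there. At a point where those field
strengths vanish this implies $dh=0$, so by \eqref{dh} the pull--back of $G_{(3)}$ must
vanish at that point. The bosonic 5--brane equations contain no such condition, since
this pull--back enters them only multiplied by $f$. In our action the problem does not
arise, because the second vector is removed by the gauge symmetry \eqref{eta}.

\subsection{7--branes}

For $p=7$ the form $\cP$ is a sextic, with
$\cX^\a=q^\a\,\cG(q)+\frac{1}{24}\cF^\a f^3$. Its discriminant has degree $16$ in the
triplet $\cG^{\a\b}$. Up to normalization, $d\cG^{\a\b}$ is the triplet of closed
9--forms of \cite{BHS,Bandos}.

It may seem that a triplet of 7--form potentials should produce three independent
charges. The reason why it does not is easily seen at $\cF^\a=0$, where
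\be
\cP(q)=|q|^2\,\Big(\cG(q)-\sqrt{-\det g}\;|q|^2\Big)
\Big(\cG(q)+\sqrt{-\det g}\;|q|^2\Big)\,.
\ee
On a regular solution the double root belongs to one of the last two factors. Up to a
redefinition of $\mu$, the Lagrangian \eqref{second} then reduces to
\be
\cL=\mu\,\det\Big(\cG^{\a\b}-\sigma\sqrt{-\det g}\;\cM^{\a\b}\Big)\,.
\ee
The charge $Q_{\a\b}$ is proportional to the cofactor matrix of a singular $2\times2$
matrix, and so $\det Q_{\a\b}=0$. This is the condition of \cite{source}, obtained here
as a field equation.

\subsection{9--branes}

For $p=9$ the form $\cP$ is an octic, with
$\cX^\a=q^\a\,\cG(q)+\frac{1}{120}\cF^\a f^4$. Its discriminant has degree $22$ in the
quadruplet $\cG^{\a\b\gamma}$. By \eqref{Q} the four conserved charges depend on only
two parameters, $Q_{\a\b\gamma}=\sigma\,q_\a q_\b q_\gamma$. A single constraint on a
linear multiplet of field strengths thus produces the nonlinear doublet of 9--branes of
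\cite{source}.

\section{Conclusion}\label{conclusion}

We have replaced the charge--dependent family of actions of \cite{source,BHKW} by one
invariant, polynomial and kappa--symmetric action for each of $p=1,3,5,7,9$, given in
\eqref{main}. For $p\geq5$ it is equivalent to the discriminant action \eqref{second},
whose degree cannot be lowered.

Some cases lie outside this construction. The D--instanton has no worldvolume on which
integration constants could arise. The 7--branes with $\det Q_{\a\b}\neq0$ are not among
the regular solutions, and the doublet of 10--form potentials does not enter the action.
We have also not studied \eqref{second} at singular points of the discriminant. At a
point where $\cP$ has two real double roots the constraint surface has two independent
normals, and one may ask whether such configurations have an interpretation in terms of
two mutually non--local branes.

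Finally, our analysis has been classical and local. It would be interesting to formulate
the flux quantization of $V_{(p)}$, and to derive from it the breaking of $\SL$ to
$SL(2,\mathbb{Z})$ together with the allowed charges on the orbits \eqref{orbit}.

\appendix

\section{Conventions}\label{conventions}

The metric is mostly plus and $d$ acts from the left. We use a real basis of $\SL$ with
$\e_{12}=\e^{12}=1$. The scalar matrix is
\be
\cM^{\a\b}=e^{\phi}\begin{pmatrix}\ell^2+e^{-2\phi}&\ell\\ \ell&1\end{pmatrix},
\ee
where $\phi$ is the dilaton and $\ell$ the axion, and $\cM_{\a\b}$ is its inverse. We
have $q^\a q_\a=0$, $q^\a q^\perp_\a=|q|^2$, $\cM^{\a\b}q_\a q^\perp_\b=0$ and
\be\label{frame}
(q^\perp)^\perp_\a=-q_\a\,,\qquad
q_\a q^\perp_\b-q^\perp_\a q_\b=|q|^2\e_{\a\b}\,,\qquad
q_\a q_\b+q^\perp_\a q^\perp_\b=|q|^2\cM_{\a\b}\,.
\ee
By covariance it suffices to check these relations for $\cM^{\a\b}=\delta^{\a\b}$, where
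$q^\perp_\a=(-q_2,q_1)$. If $q^\a\tilde q_\a=1$, then
\be\label{tilde}
\frac{q^\perp_\a}{|q|^2}=\tilde q_\a+\chi\,q_\a\,,
\ee
as one sees by contracting with $q^\a$ and with $\cM^{\a\b}q_\b$. As in \cite{source},
D--branes correspond to $q_\a=(0,-1)$ and $\tilde q_\a=(1,0)$. Then $|q|^2=e^\phi$ and
$\chi=\ell$, while $qH$ is the NS--NS 3--form and the $G_{(2k+1)}(q)$ are the RR field
strengths.

\section{The Worldvolume Field Strengths}\label{gauge}

In this appendix $q_\a$ is a constant that keeps track of symmetrized indices. We write
$V=V_{(1)}$, $A=A_{(2)}$ and $\langle x,y\rangle=\e_{\a\b}x^\a y^\b$, and we put
\be
v=q\,dV\,,\qquad B=qA\,,\qquad f=v+B\,,\qquad S=\sum_{j=0}^{N-2}f^j\,v^{N-2-j}\,.
\ee
Replacing $\cF^\a$ by $A^\a$ in \eqref{Omega} gives closed forms on the target space. We
define the potentials $\cA_{(2k)}^{\a_1\dots\a_{k-2}}$, $k=2,\dots,5$, by
\be
d\cA_{(2k)}(q)=\Omega_k(q)\big|_{\cF=A}\,.
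\ee
The field strength \eqref{Gdef} is then
\be\label{Gexplicit}
\cG(q)=dV_{(p)}(q)+\sum_{k=2}^N\frac{v^{N-k}}{(N-k)!}\,\cA_{(2k)}(q)
+\frac{1}{N!}\,\langle dV,A\rangle\,S\,.
\ee

Let us verify that $d\cG=\Omega_N$. In the derivative of the sum, the terms containing
$G_{(2k+1)}$ combine by the binomial theorem into the first term of \eqref{Omega}. The
other terms give $1/N!$ times
\be\label{B1}
\langle A,H\rangle\,\frac{\partial}{\partial B}\,\frac{f^N-v^N}{B}
=\langle A,H\rangle\,\big((N-1)f^{N-2}+v\,\partial_BS\big)\,,
\ee
where we used $(f^N-v^N)/B=f^{N-1}+vS$. For the last term of \eqref{Gexplicit} we use
$BS=f^{N-1}-v^{N-1}$ and the Schouten identity
$\langle dV,A\rangle\,qH=B\langle dV,H\rangle-v\langle A,H\rangle$. They give
\be\label{B2}
d\big(\langle dV,A\rangle S\big)
=(N-1)f^{N-2}\langle dV,H\rangle-v\,\partial_BS\,\langle A,H\rangle\,.
\ee
The sum of \eqref{B1} and \eqref{B2} is $(N-1)f^{N-2}\langle\cF,H\rangle$, as required.

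The gauge transformations are
\begin{align}
\delta A^\a&=d\Lambda^\a\,,\qquad\qquad \delta V^\a=d\Sigma^\a-\Lambda^\a\,,\\
\delta\cA_{(2k)}(q)&=d\Lambda_{(2k-1)}(q)+(q\,d\Lambda)\,\cA_{(2k-2)}(q)
+\frac{1}{k!}\,\langle d\Lambda,A\rangle\,B^{k-2}\,,\label{dA}\\
\delta V_{(p)}(q)&=d\Sigma_{(p-1)}(q)-\sum_{k=2}^N\frac{v^{N-k}}{(N-k)!}\,
\Lambda_{(2k-1)}(q)-\frac{N-1}{N!}\,v^{N-2}\langle dV,\Lambda\rangle\,,\label{dVp}
\end{align}
where the term with $\cA_{(2k-2)}$ is absent for $k=2$. The rule \eqref{dA} leaves the
$G_{(2k+1)}$ invariant. This is the identity $d\cG=\Omega_k$ just proved, with $V$
replaced by $\Lambda$ and taken to first order.

To check the invariance of $\cG$, note first that the terms with $\Lambda_{(2k-1)}$ and
those with $\cA_{(2k)}$ cancel directly. The rest of the variation of $\cG-dV_{(p)}$ is a
polynomial in $A$, $dV$ and $d\Lambda$. It is closed, because $\Omega_N$ is invariant.
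Since $d$ acts on such polynomials as $H^\a\partial/\partial A^\a$, it is independent of
$A$. At $A=0$ it equals $\frac{N-1}{N!}v^{N-2}\langle dV,d\Lambda\rangle$, which is
cancelled by the last term of \eqref{dVp}.

\section{Properties of the Discriminant}\label{disc}

Let $p=5,7,9$. We work at one point of the worldvolume and use $\SL$ to set
$\cM^{\a\b}=\delta^{\a\b}$. We put $q_\a=(1,z)$, $\rho=1+z^2$, $f_0=\cF^1$ and
$h_0=\cF^2$. Then $\cG(z)$ is a general polynomial of degree $m$, and \eqref{P} reads
\be\label{CD}
\rho\,\cP=C^2-D\,,\qquad C=\rho\,\cG+b\,,\qquad
b=\frac{1}{N!}\,(h_0-zf_0)(f_0+zh_0)^{N-1}\,.
\ee
Equivalently, $\cP=\rho\,\cG^2+2b\,\cG+r$, where $r=(b^2-D)/\rho$ is a polynomial. The
degree of $\cP$ is $n=2m+2$.

Genericity, as defined in subsection \ref{minimal}, is the non--vanishing of a polynomial
in $g$ and $\cF^\a$. To see that it holds on an open dense set, one example suffices. Take
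$g$ to be the Minkowski metric, $h_0=0$, and $f_0$ block diagonal with entries
$0<x_1<\dots<x_N<1$, of which $x_1$ is electric. Then
$D=(\rho-x_1^2)\prod_{j\geq2}(\rho+x_j^2)$ has $2N$ distinct roots, all with $\rho\neq0$.

\subsection{Degree}

Put $\cG=s\prod_{j=1}^m(z-z_j)$, with distinct $z_j\neq\pm i$, and let $s\to\infty$. Then
$s^{-2}\cP\to\rho\prod_j(z-z_j)^2$. The leading coefficient of $\cP$ is therefore
$s^2+O(s)$. One root tends to each of $\pm i$, and two roots tend to each $z_j$. To resolve
the latter we set $z=z_j+w/s$ and $\pi_j=\prod_{k\neq j}(z_j-z_k)$. Then
\be
C^2-D\ \longrightarrow\ \big(\rho(z_j)\,\pi_j\,w+b(z_j)\big)^2-D(z_j)\,.
\ee
To leading order, the squared difference of the two roots is thus
$4D(z_j)/\big(s\,\rho(z_j)\,\pi_j\big)^2$. The other pairs of roots contribute
$-4\prod_j\rho(z_j)^4\prod_{j<k}(z_j-z_k)^8$ to \eqref{discdef}, and the leading
coefficient contributes $s^{8m+4}$. Using $\prod_j\pi_j^2=\prod_{j<k}(z_j-z_k)^4$ we obtain
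\be\label{leading}
\Disc\cP=-4^{m+1}\,s^{6m+4}\prod_{j<k}(z_j-z_k)^4\,\prod_j\rho(z_j)^2\,D(z_j)
+O\big(s^{6m+3}\big)\,.
\ee
The degree of $\Disc\cP$ in $\cG$ is therefore $6m+4=3p-5$, and \eqref{leading} displays
its homogeneous part of highest degree.

\subsection{Irreducibility}

Let $(g,\cF)$ be generic and regard $\cG$ as a point of $\mathbb{C}^{m+1}$. Since
$m\geq1$, the values $\cG(z)$ and $\cG'(z)$ at any given $z$ are independent linear
functions of $\cG$. Suppose that $\cP$ has a multiple root at $z$. There are three cases.
\begin{enumerate}
\item $\rho(z)\neq0$ and $D(z)\neq0$. The conditions are $C(z)=y$ and $2yC'(z)=D'(z)$, with
$y^2=D(z)$. They fix $\cG(z)$ and $\cG'(z)$. The solutions thus form a bundle of affine
spaces of dimension $m-1$ over an open subset of the curve $y^2=D(z)$. This curve is
irreducible, because $D$ is not a square. The set of all such $\cG$ is therefore
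irreducible.
\item $D(z)=0$. Then $C(z)=0$ and hence $D'(z)=0$. This is excluded, because the roots of
$D$ are simple.
\item $\rho(z)=0$. Here $b(z)^2=D(z)\neq0$. The condition $\cP(z)=2b(z)\cG(z)+r(z)=0$ fixes
$\cG(z)$, and $\cP'(z)=0$ then fixes $\cG'(z)$. This set has codimension two.
\end{enumerate}
A multiple root at the single point $z=\infty$ is brought to case 1 or 2 by a rotation, and
so also occurs in codimension at least two. Every component of the zero set of a polynomial
has codimension one. The zero set of $\Disc\cP$ is therefore the closure of the set in case
1, and $\Disc\cP$ is a constant times a power of an irreducible polynomial.

If this power were higher than the first, the leading part \eqref{leading} would be such a
power as well. But as a function of $z_1$, for generic values of the other $z_j$, it has a
simple zero at each root of $D$. Hence $\Disc\cP$ is irreducible.

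\subsection{Regular representatives}\label{lift}

Take a regular solution of \eqref{main}. We do not assume genericity. By a rotation we can
place its multiple root at $z=0$. Denoting Taylor coefficients in $z$ by a subscript, we
have
\be
C_0=\sigma\sqrt{D_0}\neq0\,,\qquad\qquad 2C_0C_1=D_1\,.
\ee
By subsection \ref{eom}, the values of $h_0$ and of $\cG_k$, $k\geq2$, at the given point can
be changed at will by gauge transformations. We show that they can be chosen so that $z=0$
is exactly a double root and all other roots are simple. This is an open condition on
solutions, so it then holds in a neighbourhood of the point.

For $p=7,9$ we add $s\,z^2R(z)$ to $\cG$. Here $R=1$ for $p=7$, while for $p=9$ we take
$R=1-z/z_1$ with $z_1\neq0$ real and $D(z_1)\neq0$. For $s\to\infty$ we have
$s^{-2}\cP\to\rho\,z^4R^2$. The roots near $\pm i$ are thus simple. With $z=w/\sqrt s$ we
find
\be
\cP\ \longrightarrow\ w^2\,(w^2+2C_0)\,.
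\ee
Of the four roots near the origin, two are therefore simple and two form the double root at
$z=0$. For $p=9$ the two roots near $z_1$ are resolved by $z=z_1+w/s$, as above, and they are
distinct because $D(z_1)\neq0$. Any sufficiently large $s$ has the required property.

For $p=5$ we take $h_0=s\,\omega$, where $\omega$ is a 2--form with $\omega^3/3!=1$. For large
$s$ we have $D_k=O(s^k)$ and
\be
b_0=O(s)\,,\qquad b_1=O(s^2)\,,\qquad b_2=s^3+O(s)\,,\qquad b_3=O(s^2)\,.
\ee
The coefficient $C_0$ is independent of $s$, and $C_1=O(s)$. Since $\cG$ is linear in $z$,
\eqref{CD} gives $C_2=C_0-b_0+b_2=s^3+O(s)$ and $C_3=C_1-b_1+b_3=O(s^2)$. Writing
$\cP=z^2(\cP_2+\cP_3z+\cP_4z^2)$ and comparing the coefficients of $z^2$, $z^3$ and $z^4$ in
\eqref{CD}, we find
\be
\cP_2=2C_0s^3+O(s^2)\,,\qquad \cP_3=O(s^4)\,,\qquad \cP_4=s^6+O(s^4)\,.
\ee
For large $s$ both $\cP_2$ and $\cP_3^2-4\cP_2\cP_4=-8C_0s^9+O(s^8)$ are non--zero. So $z=0$
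is exactly a double root, and the other two roots are distinct.

\begin{thebibliography}{99}

\bibitem{sugra} J.H.~Schwarz, Nucl.\ Phys.\ B226 (1983) 269; P.S.~Howe and P.C.~West,
Nucl.\ Phys.\ B238 (1984) 181.

\bibitem{Cetal} M.~Cederwall, A.~von Gussich, B.E.W.~Nilsson, P.~Sundell and A.~Westerberg,
{\it The Dirichlet super-$p$-branes in ten-dimensional type IIA and IIB supergravity},
Nucl.\ Phys.\ B490 (1997) 179, hep-th/9611159.

\bibitem{BT1} E.~Bergshoeff and P.K.~Townsend, {\it Super D-branes}, Nucl.\ Phys.\ B490
(1997) 145, hep-th/9611173.

\bibitem{source} E.A.~Bergshoeff, M.~de Roo, S.F.~Kerstan, T.~Ort\'\i n and F.~Riccioni,
{\it $\SL$-invariant IIB brane actions}, JHEP 02 (2007) 007, hep-th/0611036.

\bibitem{BHKW} E.~Bergshoeff, P.S.~Howe, S.~Kerstan and L.~Wulff, {\it Kappa-symmetric $\SL$
covariant D-brane actions}, arXiv:0708.2722.

\bibitem{T} P.K.~Townsend, {\it Membrane tension and manifest IIB S-duality}, Phys.\ Lett.\
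B409 (1997) 131, hep-th/9705160.

\bibitem{CT} M.~Cederwall and P.K.~Townsend, {\it The manifestly $Sl(2;\mathbb{Z})$-covariant
superstring}, JHEP 09 (1997) 003, hep-th/9709002.

\bibitem{CW} M.~Cederwall and A.~Westerberg, {\it World-volume fields, $SL(2;\mathbb{Z})$ and
duality: the type IIB 3-brane}, JHEP 02 (1998) 004, hep-th/9710007.

\bibitem{PST} P.~Pasti, D.~Sorokin and M.~Tonin, {\it Duality symmetric actions with manifest
space-time symmetries}, Phys.\ Rev.\ D52 (1995) 4277, hep-th/9506109.

\bibitem{D3PST} D.~Berman, Phys.\ Lett.\ B409 (1997) 153, hep-th/9706208; A.~Nurmagambetov,
Phys.\ Lett.\ B436 (1998) 289, hep-th/9804157; P.~Vanichchapongjaroen, JHEP 02 (2018) 116,
arXiv:1712.06425.

\bibitem{WW} A.~Westerberg and N.~Wyllard, {\it Towards a manifestly
$SL(2,\mathbb{Z})$-covariant action for the type IIB $(p,q)$ super-five-branes}, JHEP 06
(1999) 006, hep-th/9905019.

\bibitem{BLT} P.K.~Townsend, Phys.\ Lett.\ B277 (1992) 285; E.~Bergshoeff, L.A.J.~London and
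P.K.~Townsend, Class.\ Quant.\ Grav.\ 9 (1992) 2545, hep-th/9206026.

\bibitem{BT2} E.~Bergshoeff and P.K.~Townsend, {\it Super D-branes revisited}, Nucl.\ Phys.\
B531 (1998) 226, hep-th/9804011.

\bibitem{BHS} E.~Bergshoeff, J.~Hartong and D.~Sorokin, {\it Q7-branes and their coupling to
IIB supergravity}, arXiv:0708.2287.

\bibitem{Bandos} I.A.~Bandos, {\it On superembedding approach to type IIB 7-branes},
arXiv:0812.2889.

\bibitem{Mkrtchyan} K.~Mkrtchyan, {\it On covariant actions for chiral $p$-forms},
arXiv:1908.01789.

\bibitem{AEM} Z.~Avetisyan, O.~Evnin and K.~Mkrtchyan, {\it Democratic Lagrangians for
nonlinear electrodynamics}, arXiv:2108.01103.

\bibitem{GKZ} I.M.~Gelfand, M.M.~Kapranov and A.V.~Zelevinsky, {\it Discriminants, Resultants,
and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{GZ} M.K.~Gaillard and B.~Zumino, Nucl.\ Phys.\ B193 (1981) 221; G.W.~Gibbons and
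D.A.~Rasheed, Nucl.\ Phys.\ B454 (1995) 185, hep-th/9506035.

\end{thebibliography}

\end{document}
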